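\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\p{{\bf P}}
\def\E{{\bf E}}
\def\K{{\bf K}}
\def\unit{{\bf 1}}
\def\w{{\bf w}}
\def\z{{\bf z}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\R{{\mathbb R}}
\def\F{{\cal F}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof*}{\smallskip\noindent{\bf Proof.}\ }{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Critical Multitype Branching Systems:\\[4pt] Sharp Extinction and Persistence Criteria}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We study a critical branching system in $\R^d$ with finitely many types, in which type $i$ has its own $\alpha_i$-stable motion, lifetime distribution and offspring law. We give necessary and sufficient conditions for local extinction and for persistence, with arbitrary lifetimes and arbitrary irreducible critical branching. For regularly varying lifetimes the conditions become integral tests. If the lifetimes have tail exponents $\gamma_i\le1$, with $\gamma_i=1$ for a finite mean, and the offspring variability is $\beta$, then the critical dimension is $\min_i\alpha_i\gamma_i/\beta$, for any number of long-living types. We also decide what happens at this dimension. This closes the gap between the extinction theorems of Kevei and L\'opez Mimbela and the recent survival theorem of Ram\'{\i}rez-Gonz\'alez and Machado.

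\textit{Keywords:} Critical branching particle system; Local extinction; Persistence; Critical dimension; Markov renewal process.

\textit{AMS Subject Classification:} MSC 60J80, MSC 60K15.
\end{abstract}

\section{Introduction}

Critical branching gathers a spatial population into ever rarer and larger clumps, and migration breaks the clumps up. Kallenberg \cite{Ka} decided which effect prevails, in discrete time, by tracing the ancestry of a sampled individual. His method was extended to Markov branching systems with one type \cite{GW} and with several types \cite{GRW,LW}. For several types with exponential lifetimes, Fleischmann and Vatutin \cite{FV} obtained an integral test.

Long lifetimes change the answer. For one type with $\alpha$-stable motion, $(1+\beta)$-stable branching and a lifetime tail of order $t^{-\gamma}$, $\gamma\le1$, Vatutin and Wakolbinger \cite{VW} found the critical dimension $\alpha\gamma/\beta$. For $\gamma<1$ the system converges at that dimension to a mixed Poisson field of full intensity \cite{FVW}. Other motions are treated in \cite{KLR2}.

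Kevei and L\'opez Mimbela \cite{KL} considered several types, where type 1 has a lifetime tail $t^{-\gamma}$ and the others have finite means. Put $\alpha=\min_i\alpha_i$. Under tail conditions on the other types, they proved local extinction for $d<\alpha_1\gamma/\beta$ when $\alpha_1\gamma\le\alpha$, and for
$$
d<d_+=\frac{\gamma}{(\beta+1)\gamma/\alpha-1/\alpha_1}
$$
when $\alpha_1\gamma>\alpha$. For $\gamma<1$, and again under a tail condition, Ram\'{\i}rez-Gonz\'alez and Machado \cite{RM} proved convergence to a Poisson field when $d>\alpha_1\gamma/\beta$. They list as open the value $d=\alpha_1\gamma/\beta$ in the first case, and the range $d_+\le d\le\alpha_1\gamma/\beta$ in the second. When all means are finite, extinction for $d<\alpha/\beta$ \cite{KL} and persistence for $d>\alpha/\beta$ \cite{KLR1} are known under further conditions on the tails. None of these multitype results allows two long-living types.

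Here we treat the general model. A particle of type $i\in\K=\{1,\ldots,K\}$ follows an isotropic stable process $W_i$ with symbol $|y|^{\alpha_i}$, $0<\alpha_i\le2$, during a lifetime with distribution function $\Gamma_i$, where $\Gamma_i(0)=0$. It is then replaced on the spot by $\nu_i$ children, whose numbers by type have generating function $f_i$. All motions, lifetimes and litters are independent. Our only standing assumptions are that the mean matrix $M=(m_{i,j})$ is finite and irreducible with Perron root 1, and that $\p\{\nu_i\ge2\}>0$ for some $i$. At time 0, newborn particles of the various types form independent Poisson fields with constant intensities $\lambda_i\ge0$, not all zero.

Let $N_t$ be the point measure on $\R^d\times\K$ of the particles alive at time $t$. The system suffers \emph{local extinction} if $N_t(B\times\K)\to0$ in probability for all bounded $B$. It is \emph{persistent} if for all bounded $B$
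$$
\lim_{a\to\infty}\limsup_{t\to\infty}\E\left[N_t(B\times\K);\,N_t(B\times\K)>a\right]=0,
$$
so that no intensity is lost in any subsequential limit. It is \emph{asymptotically Poisson} if
$\E\e^{-\langle N_t,\varphi\rangle}-\exp\{-\E\langle N_t,1-\e^{-\varphi}\rangle\}\to0$
for all continuous $\varphi\ge0$ with compact support.

Theorem \ref{general} gives a necessary and sufficient condition for each of these three properties, along any sequence of times and with no further assumption. The conditions involve a single ancestry line. They can be evaluated in terms of
$$
\mu_i(t)=\int_0^t[1-\Gamma_i(s)]\,\d s,\qquad
\psi_i(x)=\E\left[\nu_i\min\{1,(\nu_i-1)x\}\right],\qquad \psi=\sum_i\psi_i .
$$
The branching assumption of \cite{KL} implies
\begin{equation}\label{RVpsi}
\psi(x)\asymp x^\beta L(x)\quad\text{as }x\to0,
\end{equation}
with $\beta\in(0,1]$ and $L$ slowly varying. Here $\asymp$ means that the ratio is bounded away from 0 and $\infty$.

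If the $\mu_i$ are regularly varying with indices below 1, we obtain deterministic integral tests (Theorem \ref{test}). If merely $\mu_i(t)=t^{1-\gamma_i+o(1)}$ and $\psi(x)=x^{\beta+o(1)}$, then the system dies out locally below, and persists above, the dimension
$$
d_c=\frac1\beta\min_{i\in\K}\alpha_i\gamma_i
$$
(Theorem \ref{dimension}). The reason is that in $n$ generations an ancestry line travels a distance of about $\max_in^{1/(\alpha_i\gamma_i)}$, while its size-biased litters contain about $n^{1/\beta}$ particles. For exact power laws, extinction occurs at $d=d_c$ only when all $\gamma_i=1$ and all the most mobile types have finite mean. In every other case the system persists there.

In the setting of \cite{KL} we get $d_c=\min\{\alpha_1\gamma,\alpha\}/\beta$. When $\alpha_1\gamma>\alpha$, this lies strictly between $d_+$ and $\alpha_1\gamma/\beta$, so neither earlier bound is sharp. We do not identify the limit laws in the persistent cases that are not asymptotically Poisson, and we do not claim that $N_t$ converges in those cases.

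In Section \ref{line} we reduce the problem to a functional of one ancestry line. This is a Feynman--Kac form of the backward tree method of \cite{Ka,GW,GRW}, built on the Markov renewal process used in \cite{FV,KL}. The main additional steps are a comparison of the types and a stopping argument. In Section \ref{renewal} we estimate the functional, and Section \ref{results} contains the theorems.

\section{Analysis along an ancestry line}\label{line}

Positive constants $c,C$ may change from line to line. They depend only on the model, unless a subscript shows otherwise.

Choose $u$ with positive entries such that $Mu=u$ and $\sum_i\lambda_iu_i=1$. Let $J_0,J_1,\ldots$ be the Markov chain with transition probabilities $m_{i,j}u_j/u_i$, and let $\pi$ be its stationary law. Given the chain, take independent lifetimes $\xi_n$ with distributions $\Gamma_{J_n}$, and put
$$
\tau_n=\xi_0+\cdots+\xi_{n-1},\qquad n_t=\max\{n:\tau_n\le t\},\qquad J(t)=J_{n_t}.
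$$
Let $X$ start from 0 and move like $W_{J_n}$ on $[\tau_n,\tau_{n+1}]$. The $\sigma$-field $\F_n$ is generated by $J_0,\ldots,J_n$, by $\tau_1,\ldots,\tau_n$, and by $X$ up to time $\tau_n$. We write $\p_i$ when $J_0=i$, and $\p$ when $J_0$ has the law $(\lambda_iu_i)_{i\in\K}$. The symbol $\p_{x,i}$ refers to the family of one newborn particle at $(x,i)$.

Let $T_j(t)$ be the time that $J(\cdot)$ spends in $j$ up to $t$. Given the types and lifetimes,
\begin{equation}\label{stable}
X_t\stackrel{\cal D}{=}\sum_jT_j(t)^{1/\alpha_j}W_j(1),
\end{equation}
with independent $W_j$. Summing over generations gives the usual first moment formula
\begin{equation}\label{mean}
\E_{x,i}\langle N_t,\varphi\rangle=u_i\,\E_i\left[\varphi(x+X_t,J(t))/u_{J(t)}\right].
\end{equation}
It also holds for an ancestor of positive age, if $\xi_0$ is its residual lifetime.

The functions $\psi_i$ are bounded, nondecreasing and concave, and they vanish at 0. We use freely that
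$\min\{1,a\}\psi_i(x)\le\psi_i(ax)\le\max\{1,a\}\psi_i(x)$, and the same inequalities for $1-\e^{-x}$. For $\z\in[0,1]^K$ define $k_i(\z)$ by
$$
1-f_i(\unit-\z)=(1-k_i(\z))(M\z)_i,
$$
with $k_i(\z)=0$ if $(M\z)_i=0$.

\begin{lemma}\label{kill}
We have $0\le k_i\le1-c$. If $\z\ne0$ has smallest coordinate $z_-$ and largest coordinate $z_+$, then
$$
c\,\frac{z_-}{z_+}\,\psi_i(z_-)\le k_i(\z)\le C\psi_i(z_+).
$$
\end{lemma}

\begin{proof*}
Put $z^*=\max\{z_j:m_{i,j}>0\}$. Then $(M\z)_i\asymp z^*$ and $1-f_i(\unit-\z)\ge cz^*$, so $k_i\le1-c$. List the children, and let $z_{(l)}$ be the coordinate of $\z$ that belongs to the type of the $l$th child. Then
$$
k_i(\z)(M\z)_i=\E\sum_{l=1}^{\nu_i}z_{(l)}\Big[1-\prod_{l'<l}(1-z_{(l')})\Big].
$$
Each bracket lies between 0 and $\min\{1,(\nu_i-1)z_+\}$. At least half of the indices satisfy $l-1\ge(\nu_i-1)/2$, and for these the bracket is at least $c\min\{1,(\nu_i-1)z_-\}$. So the right side lies between $cz_-\psi_i(z_-)$ and $z^*\psi_i(z_+)$.
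\end{proof*}

Let $v$ be the left Perron vector with $\langle v,u\rangle=1$. Lemma \ref{kill} gives $x-\sum_iv_i[1-f_i(\unit-ux)]\asymp x\psi(x)$ as $x\to0$. This is why the assumption of \cite{KL} implies \eqref{RVpsi}.

For bounded measurable $\varphi\ge0$ put $w_i(t,x)=\E_{x,i}[1-\e^{-\langle N_t,\varphi\rangle}]$ and $\w=(w_1,\ldots,w_K)$.

\begin{lemma}\label{FK}
For all $t,x,i$,
$$
w_i(t,x)=u_i\,\E_i\left[\frac{1-\e^{-\varphi(x+X_t,J(t))}}{u_{J(t)}}
\prod_{n=1}^{n_t}\Big(1-k_{J_{n-1}}\big(\w(t-\tau_n,x+X_{\tau_n})\big)\Big)\right].
$$
\end{lemma}

\begin{proof*}
Conditioning on the life of the ancestor gives
\begin{equation}\label{first}
\begin{split}
w_i(t,x)={}&\E_i\big[1-\e^{-\varphi(x+X_t,i)};\,\tau_1>t\big]\\
&+\E_i\big[1-f_i(\unit-\w(t-\tau_1,x+X_{\tau_1}));\,\tau_1\le t\big].
\end{split}
\end{equation}
Insert $1-f_i(\unit-\z)=(1-k_i(\z))\,u_i\E_i[z_{J_1}/u_{J_1}]$ and iterate. After $n$ steps the remainder is at most $C\p_i\{\tau_n\le t\}$, which tends to 0.
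\end{proof*}

We shall use a test function with a heavy tail, because it makes all the types comparable. Let $h$ be the probability density proportional to $(1+|x|)^{-d-\alpha}$. Let $H$ have density $h$ and be independent of everything else. Put
$$
\varphi_0(x,j)=u_jh(x),\qquad \zeta_t=\langle N_t,\varphi_0\rangle,\qquad
p_i(t,x)=\E_ih(x+X_t),\qquad p=\max_ip_i .
$$
Thus $p_i(t,\cdot)$ is the density of $H-X_t$ under $\p_i$. By \eqref{mean}, $\E\zeta_t=1$. We write $w_i^\theta$ for $w_i$ when $\varphi=\theta\varphi_0$, and note that $w_i^\theta\le\theta u_ip_i$.

\begin{lemma}\label{harnack}
For all $i,j,t,x$ and $\theta\in(0,1]$ we have $w_j^\theta(t,x)\le Cw_i^\theta(t,x)$ and $p_j(t,x)\le Cp_i(t,x)$.
\end{lemma}

\begin{proof*}
Fix $r_0$ with $\min_i\Gamma_i(r_0)>0$, and let $r\le r_0$. The density of $W_j(r)$ at $y$ is at most $Cr|y|^{-d-\alpha_j}$. Splitting according to whether $|W_j(r)|\le|x|/2$, we get $\E h(x+W_j(r))\le Ch(x)$. By \eqref{stable} and \eqref{mean}, the conditional mean of $\zeta_{s+r}$ given the history up to time $s$ is therefore at most $C\zeta_s$. Jensen's inequality gives
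$$
w_j^\theta(s+r,x)\le\E_{x,j}\big[1-\e^{-C\theta\zeta_s}\big]\le Cw_j^\theta(s,x).
$$
For $|y|\le1$ we have $h(\cdot+y)\ge ch$, and so $w_j^\theta(s,x+y)\ge cw_j^\theta(s,x)$.

If $t\ge r_0$ and $m_{i,j}>0$, these two bounds and \eqref{first} give
$$
w_i^\theta(t,x)\ge c\,\E_i\big[w_j^\theta(t-\tau_1,x+X_{\tau_1});\,\tau_1\le r_0,\ |X_{\tau_1}|\le1\big]\ge c\,w_j^\theta(t,x).
$$
Irreducibility extends this to all pairs $i,j$. If $t<r_0$, then $w_j^\theta(t,x)\le C\theta h(x)$, while Lemmas \ref{kill} and \ref{FK} give
$$
w_i^\theta(t,x)\ge c\,\theta h(x)\,\E_i\big[c^{\,n_{r_0}};\,|X_t|\le1\big]\ge c\,\theta h(x).
$$
The claim for $p_i$ follows on dividing by $\theta$ and letting $\theta\to0$.
\end{proof*}

Fix $t$, and for $n\le n_t$ put $Y_n=H-(X_t-X_{\tau_n})$. Our criteria are expressed through
\begin{equation}\label{Z}
Z_t(\theta)=\sum_{n=1}^{n_t}\psi_{J_{n-1}}\big(\theta\,p(t-\tau_n,Y_n)\big),\qquad Z_t=Z_t(1).
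\end{equation}
Since the initial field is Poisson, $-\log\E\e^{-\langle N_t,\varphi\rangle}=\sum_i\lambda_i\int w_i(t,x)\,\d x$. Apply Lemma \ref{FK} and substitute $y=x+X_t$. This gives
\begin{equation}\label{laplace}
-\log\E\e^{-\langle N_t,\varphi\rangle}
=\E\left[\frac{1-\e^{-\varphi(H,J(t))}}{\varphi_0(H,J(t))}\,\Pi_t(\varphi)\right],
\end{equation}
where
$$
\Pi_t(\varphi)=\prod_{n=1}^{n_t}\Big(1-k_{J_{n-1}}\big(\w(t-\tau_n,Y_n)\big)\Big).
$$
Without the factor $\Pi_t(\varphi)$, the right side of \eqref{laplace} equals $\E\langle N_t,1-\e^{-\varphi}\rangle$. For $\varphi=\theta\varphi_0$, the fraction in \eqref{laplace} lies between $\theta\e^{-C\theta}$ and $\theta$.

\begin{lemma}\label{key}
{\rm(a)} If $\varphi\le\theta\varphi_0$, then $\Pi_t(\varphi)\ge\e^{-CZ_t(\theta)}$.

{\rm(b)} For every $t$ and all $\theta,\eps\in(0,1]$ there is an event $\Omega$ such that
$$
\E[\Pi_t(\theta\varphi_0);\,\Omega]\le C\eps,\qquad\text{and}\qquad
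\Pi_t(\theta\varphi_0)\le\e^{-cZ_t(\eps\theta)}\ \text{ outside }\Omega .
$$
\end{lemma}

\begin{proof*}
Part (a) follows from Lemma \ref{kill}, because $w_j\le C\theta p$ and $1-k_i\ge\e^{-Ck_i}$.

For (b), call $(s,y,j)$ \emph{depleted} if $w_j^\theta(s,y)\le\eps\theta u_jp_j(s,y)$. Let $\Omega$ be the event that $(t-\tau_n,Y_n,J_n)$ is depleted for some $1\le n\le n_t$. Outside $\Omega$, Lemma \ref{harnack} shows that the coordinates of $\w^\theta(t-\tau_n,Y_n)$ are comparable to each other, and that each is at least $c\eps\theta p(t-\tau_n,Y_n)$. Lemma \ref{kill} then gives the second assertion.

For $x\in\R^d$, let $\sigma=\sigma_x$ be the first $n\ge1$ such that $\tau_n\le t$ and $(t-\tau_n,x+X_{\tau_n},J_n)$ is depleted. This is an $(\F_n)$-stopping time. Undo the substitution that led to \eqref{laplace}, discard the factors with $n\le\sigma$, and apply the strong Markov property at $\sigma$ together with Lemma \ref{FK}. We obtain
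\begin{align*}
c\,\theta\,\E[\Pi_t(\theta\varphi_0);\,\Omega]
&\le\int\E\big[w^\theta_{J_\sigma}(t-\tau_\sigma,x+X_{\tau_\sigma})/u_{J_\sigma};\,\sigma_x<\infty\big]\,\d x\\
&\le\eps\theta\int\E\big[p_{J_\sigma}(t-\tau_\sigma,x+X_{\tau_\sigma});\,\sigma_x<\infty\big]\,\d x\\
&=\eps\theta\int\E\big[h(x+X_t);\,\sigma_x<\infty\big]\,\d x\le\eps\theta .
\end{align*}
\end{proof*}

\section{The Markov renewal process}\label{renewal}

\subsection{Generations, time and distance}

Put $\mu=\sum_i\pi_i\mu_i$ and
$$
U(t)=\frac{t}{\mu(t)},\qquad
V(r)=\Big(\sum_i\pi_i\frac{\mu_i(r^{\alpha_i})}{r^{\alpha_i}}\Big)^{-1},\qquad
b(y)=\min\{r\ge1:V(r)\ge y\},
$$
with $U(0)=1$. The functions $U$ and $V$ are continuous, nondecreasing and at least 1, and they tend to infinity. If $b(y)>1$, then $V(b(y))=y$.

The next lemma shows that $U(t)$ generations take time about $t$, and that $V(r)$ generations cover distance about $r$. Bounds of this kind for random walks go back to Erickson \cite{Er} and Pruitt \cite{Pr}. We call $\tau_n$, $n\ge1$, a \emph{death of type $j$} if $J_{n-1}=j$. Let $D_j(t)$ be the number of these deaths up to time $t$, and put $a_t=\max_jT_j(t)^{1/\alpha_j}$.

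\begin{lemma}\label{wald}
For arbitrary lifetimes, all $i,j$, and all $t,r,y>0$,
\begin{align*}
\E_i[n_t+1]&\le CU(t),&\p_i\{D_j(t)<y\}&\le C\,\frac{y+1}{U(t)},\\
\p_i\{a_t>r\}&\le C\,\frac{U(t)}{V(r)},&\p_i\{a_t\le r\}&\le C\,\frac{V(r)}{U(t)}.
\end{align*}
\end{lemma}

\begin{proof*}
For an $(\F_n)$-stopping time $\sigma$ put $e_j=\E_i\#\{n<\sigma:J_n=j\}$. Wald's identity reads
\begin{equation}\label{waldid}
\E_i\sum_{n<\sigma,\ J_n=j}(\xi_n\wedge y)=e_j\,\mu_j(y).
\end{equation}
In particular,
\begin{equation}\label{long}
\p_i\{\tau_\sigma>t\}\le\frac1t\,\E_i\sum_{n<\sigma}(\xi_n\wedge t)\le C\,\frac{\E_i\sigma}{U(t)}.
\end{equation}
The Poisson equation for the finite chain provides a function $q$ on $\K$ such that $\sum_{l<n}(I(J_l=j)-\pi_j)+q(J_n)$ is a martingale. Hence $|e_j-\pi_j\E_i\sigma|\le C$ for bounded $\sigma$.

Given $y_1,\ldots,y_K>0$, let $\sigma$ be the first $n$ such that $T_j(\tau_n)>y_j$ for some $j$. Then $\sum_{n<\sigma}(\xi_n\wedge y_{J_n})/y_{J_n}\le K+1$. Apply \eqref{waldid} to $\sigma\wedge m$, use $\mu_j(y)\le y$, and let $m\to\infty$. This gives
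$$
\E_i\sigma\cdot\sum_j\pi_j\,\mu_j(y_j)/y_j\le C.
$$
For $y_j=t$ we have $\sigma\ge n_t+1$, which proves the first bound. For $y_j=r^{\alpha_j}$ we have $\E_i\sigma\le CV(r)$, and $a_t\le r$ implies $\tau_\sigma>t$. So \eqref{long} proves the fourth bound.

The second bound is \eqref{long} for the index of the $\lceil y\rceil$th death of type $j$, which has mean at most $C\lceil y\rceil$. Finally, \eqref{waldid} with $\sigma=n_t+1$ gives
$$
\p_i\{T_j(t)>y\}\le\E_i[T_j(t)\wedge y]/y\le CU(t)\,\mu_j(y)/y.
$$
Take $y=r^{\alpha_j}$ and sum over $j$ to get the third bound.
\end{proof*}

The deaths of type $j$ form a delayed renewal process; such cycles are also used in \cite{RM}. Let $F_j$ be the distribution function of a cycle length, and put $\tilde\mu_j(t)=\int_0^t[1-F_j(s)]\,\d s$. Let $R_j$ be the mean counting measure of these deaths under $\p$, and put $R=\sum_jR_j$. The strong Markov property and Lemma \ref{wald} give
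\begin{equation}\label{Rbound}
R([t-s,t])\le CU(s).
\end{equation}
Write $A_t=t-\tau_{n_t}$ for the current age.

We quote three results on an undelayed renewal process with step distribution $F$, truncated mean $\tilde\mu$ and renewal measure $R^0$.
\begin{itemize}
\item If $F$ has infinite mean, then $R^0([t,t+l))\to0$ for every $l$ \cite[Section XI.1]{Fe}.
\item If $1-F$ is regularly varying with index $-\gamma\in(-1,0)$, then the age at time $t$, divided by $t$, converges in law to a beta distribution (Dynkin and Lamperti; see \cite[Section 8.6]{BGT}).
\item If $\tilde\mu$ is slowly varying, then $R^0([t,t+l))\sim l/\tilde\mu(t)$. Here $l>0$ is arbitrary if $F$ is non-arithmetic, and is the span otherwise. For a finite mean this is the classical renewal theorem, and for an infinite mean it is due to Uchiyama \cite{Uc}.
\end{itemize}

\begin{lemma}\label{ren}
{\rm(a)} If some lifetime has infinite mean, then $R([t-s,t])\to0$ for every $s$.

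{\rm(b)} If $\mu$ is regularly varying with index $1-\gamma\in(0,1)$, then
$$
\lim_{\delta\to0}\limsup_{t\to\infty}\p\{A_t<\delta t\}=0 .
$$

{\rm(c)} If $\mu$ is slowly varying, then $\tilde\mu_j\sim\mu/\pi_j$, and there is $l>0$ such that $R_j([t,t+l))\asymp1/\mu(t)$ for all $j$ and all large $t$. Moreover, for all large $t$, all $0\le s\le t/4$ and all nonincreasing $Q\ge0$,
\begin{equation}\label{conv}
\int_{[0,t-s]}Q(t-r)\,R(\d r)\le\frac{C}{\mu(t)}\Big(Q(s)+\int_s^tQ(r)\,\d r\Big).
\end{equation}
\end{lemma}

\begin{proof*}
A cycle of type $j$ contains on average $\pi_i/\pi_j$ lives of type $i$. So in (a) every $F_j$ has infinite mean. The claim follows from the first quoted result, by dominated convergence with respect to the delay.

The number of lives in a cycle has finite variance. Conditioning on their types, we therefore get
$$
\int(1-\e^{-sx})\,F_j(\d x)\sim\sum_i\frac{\pi_i}{\pi_j}\int(1-\e^{-sx})\,\Gamma_i(\d x)\quad\text{as }s\to0.
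$$
That is, $\tilde\mu_j$ and $\mu/\pi_j$ have asymptotically equal Laplace--Stieltjes transforms. In cases (b) and (c), Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} gives $\tilde\mu_j\sim\mu/\pi_j$.

In case (b), the monotone density theorem \cite[Theorem 1.7.2]{BGT} shows that $1-F_j$ is regularly varying with index $-\gamma$. Apply the second quoted result to each type, conditionally on the delay.

In case (c), apply the third quoted result when the delay is at most $t/2$. A longer delay has probability at most $C/U(t/2)=o(1/\mu(t))$ by Lemma \ref{wald}, and $R^0$ is bounded on intervals of length $l$. This gives the local estimate. In \eqref{conv}, the range $r\le t/2$ contributes at most $CU(t)Q(t/2)\le C\mu(t)^{-1}\int_{t/4}^{t/2}Q$. Cover the remaining range by intervals of length $l$ and use the local estimate.
\end{proof*}

\subsection{Bounds for arbitrary lifetimes}

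Both bounds below use the following fact. Given $\F_n$, on the event $\{\tau_n\le t\}$, the variable $Y_n$ has density $p_{J_n}(t-\tau_n,\cdot)$. Define
$$
\Phi_\theta(y)=\sum_{k\ge0}(k+1)^4\,2^{-k}\,\psi\big(\theta\,2^{-k}\,b(2^{-k}y)^{-d}\big).
$$

\begin{lemma}\label{upper}
For $0\le s\le t$ and $\theta>0$,
$$
\E[Z_t(\theta);\,A_t\ge s]\le C\int_{[0,t-s]}\Phi_\theta(U(t-r))\,R(\d r).
$$
\end{lemma}

\begin{proof*}
On $\{A_t\ge s\}$, only deaths in $[0,t-s]$ contribute to \eqref{Z}. We condition the $n$th term on $\F_n$ and use Lemma \ref{harnack}. It then suffices to show that, for all $i$ and $t$,
\begin{equation}\label{ppsi}
\int p_i(t,x)\,\psi(\theta p_i(t,x))\,\d x\le C\,\Phi_\theta(U(t)).
\end{equation}

Put $r_k=b(2^{-k}U(t))$ for $k\ge0$, and $r_{-1}=\infty$. The events $E_k=\{r_k\le1\vee a_t<r_{k-1}\}$ form a partition, since $r_k=1$ for large $k$. For $k\ge1$, either $E_k$ is empty or $V(r_{k-1})=2^{1-k}U(t)$. So $\p_i(E_k)\le C2^{-k}$ by Lemma \ref{wald}.

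Let $q_k(x)=\E_i[h(x+X_t);E_k]$. By \eqref{stable}, given the types and lifetimes, the density of $H-X_t$ is at most $C(1\vee a_t)^{-d}$. Hence
$$
q_k\le C\,2^{-k}r_k^{-d},\qquad\int q_k(x)\,\d x\le C\,2^{-k}.
$$
Now $p_i=\sum_kq_k\le2\max_k(k+1)^2q_k$. It follows that $p_i\psi(\theta p_i)\le4\sum_k(k+1)^4q_k\psi(\theta q_k)$, and integration gives \eqref{ppsi}.
\end{proof*}

For the lower bound we use a sum that does not involve the motion:
$$
S_t(\Lambda)=\sum_{n=1}^{n_t}\psi_{J_{n-1}}\big(b(\Lambda U(t-\tau_n))^{-d}\big).
$$

\begin{lemma}\label{lower}
For every $\eta>0$ there are $\Lambda\ge1$ and $\delta\in(0,1)$ such that
$$
\p\{S_t(\Lambda)\ge z,\ Z_t<\delta z/2\}\le2\eta\quad\text{for all }t,z>0.
$$
\end{lemma}

\begin{proof*}
Let $s\ge0$ and $r=b(\Lambda U(s))$. Lemma \ref{wald} gives $\p_i\{a_s>r\}\le C/\Lambda$. By \eqref{stable} we can thus choose $\Lambda$, independently of $s$ and $i$, so that $\p_i\{|H-X_s|>\Lambda r\}\le\eta/2$. The ball of radius $\Lambda r$ has volume $C\Lambda^dr^d$, and $p\ge p_i$. Therefore, for small $\delta$,
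$$
\p_i\{p(s,H-X_s)<\delta r^{-d}\}\le\eta/2+C\delta\Lambda^d\le\eta .
$$

Call $n\le n_t$ \emph{bad} if $p(t-\tau_n,Y_n)<\delta\,b(\Lambda U(t-\tau_n))^{-d}$. Given $\F_n$, this has probability at most $\eta$. Let $s_n$ be the $n$th term of $S_t(\Lambda)$, with $s_n=0$ if $\tau_n>t$, and put $\hat s_n=s_n\wedge(z-\sum_{l<n}s_l)^+$. The variables $\hat s_n$ are $\F_n$-measurable, and their sum is $S_t(\Lambda)\wedge z$. So $\E\sum_{n\text{ bad}}\hat s_n\le\eta z$.

Each $n$ that is not bad contributes at least $\delta\hat s_n$ to $Z_t$. Thus the event in the lemma forces $\sum_{n\text{ bad}}\hat s_n>z/2$, and Markov's inequality applies.
\end{proof*}

\subsection{Regularly varying lifetimes}

In this subsection we assume that
\begin{equation}\label{RV}
\text{each $\mu_i$ is regularly varying with index $1-\gamma_i$, where $\gamma_i\in(0,1]$.}
\end{equation}
This includes every lifetime with finite mean, for which $\gamma_i=1$. It also includes every tail that is regularly varying with index $-\gamma_i\in[-1,0)$. Put
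$$
\gamma=\min_i\gamma_i,\qquad\alpha_*=\min_i\alpha_i\gamma_i,\qquad
\chi(y)=\psi(b(y)^{-d}),\qquad g(t)=\chi(U(t)).
$$
For $\eps\in(0,1)$ define $t_\eps$ by $\mu(t_\eps)=(1-\eps)\mu(t)$, and let
\begin{equation}\label{G}
G(t)=\frac1{\mu(t)}\int_0^tg(s)\,\d s,\qquad
G_\eps(t)=\frac1{\mu(t)}\int_{t_\eps}^tg(s)\,\d s .
\end{equation}
Both functions are bounded on bounded intervals. The ratio $t_\eps/t$ tends to $(1-\eps)^{1/(1-\gamma)}$ if $\gamma<1$, and to 0 if $\gamma=1$.

The functions $U$, $V$ and $b$ are regularly varying with indices $\gamma$, $\alpha_*$ and $1/\alpha_*$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $\kappa\in(0,1)$ such that $b(\lambda y)^d\le C\lambda^{1/\kappa}b(y)^d$ for all $\lambda\ge1$ and $y>0$. Consequently
\begin{equation}\label{doubling}
\chi(y)\le C\chi(2y),\qquad g(t)\le Cg(2t),\qquad S_t(\Lambda)\ge c_\Lambda S_t(1).
\end{equation}
The same bound gives $\psi(xb(y)^{-d})\le C\chi(x^{-\kappa}y)$ for $x\le1$. Hence, for $\theta\le1$,
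\begin{equation}\label{Phi}
\Phi_\theta(y)\le C\sum_{k\ge0}(k+1)^4\,2^{-k}\,\chi\big(\theta^{-\kappa}\,2^{-(1-\kappa)k}\,y\big).
\end{equation}

\begin{lemma}\label{RVlower}
Assume \eqref{RV}, and let $0<\eps<1/2$.

{\rm(a)} For all large $t$, $\ \p\{S_t(1)<c_\eps G_\eps(t)-C_\eps/\mu(t)\}\le C\eps$.

{\rm(b)} If some lifetime has infinite mean, then $\liminf_{t\to\infty}\p\{A_t\ge t_\eps\}>0$.
\end{lemma}

\begin{proof*}
(a) If $\gamma<1$, then $G_\eps(t)\le U(t)g(t_\eps)\le CU(t)g(t)$. Also $S_t(1)\ge g(t)\min_jD_j(t)$. The claim follows from Lemma \ref{wald} with $y=\eps U(t)$.

Let $\gamma=1$. Choose a large constant $s_0=s_0(\eps)$, and put $t^*=t_\eps\vee s_0$. Let $t^*\le s\le t/4$ and $t'=t-3s/2$. By \eqref{conv}, the probability that there is no death of type $j$ in $[t'-s/2,t']$ is at most
\begin{align*}
&\p\{D_j(t')=0\}+\int_{[0,t'-s/2]}[1-F_j(t'-r)]\,R_j(\d r)\\
&\qquad\le o(1)+\frac C{\mu(t)}\big(1-F_j(s/2)+\tilde\mu_j(t)-\tilde\mu_j(s/2)\big)\le C\eps .
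\end{align*}
The last step holds for large $s_0$ and $t$, because $\pi_j\tilde\mu_j(t)\sim\mu(t)$ and
$\pi_j\tilde\mu_j(s/2)\ge(1-\eps)\mu(s)\ge(1-\eps)^2\mu(t)$.

Apply the strong Markov property at the first such death, and then Lemma \ref{wald}. With probability at least $1-C\eps$, every type has at least $\eps U(s/2)$ deaths in the block $(t-2s,t-s]$. In that case the block contributes to $S_t(1)$ at least
$$
\eps\,U(s/2)\,g(2s)\ge\frac{c\,\eps}{\mu(t)}\int_s^{8s}g(r)\,\d r .
$$
Call the right side the weight of the block. The blocks with $s=2^kt^*\le t/4$, $k\ge0$, are disjoint. Their total weight is at least $c\eps\mu(t)^{-1}\int_{t^*}^tg$, which is at least $c\eps\,[G_\eps(t)-Cs_0/\mu(t)]$. By Markov's inequality, the blocks that fail carry more than half of the total weight with probability at most $C\eps$.

(b) Decomposing according to the last death before $t$, we get
$$
\p\{A_t\ge t_\eps\}\ge\sum_{i,j}\frac{m_{i,j}u_j}{u_i}\int_{[0,t-t_\eps]}[1-\Gamma_j(t-r)]\,R_i(\d r).
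$$
Every $j$ has some $i$ with $m_{i,j}>0$. If $\gamma<1$, then $R_i([0,t-t_\eps])\ge c_\eps U(t)$ by Lemma \ref{wald}. Also $\sum_j\pi_j[1-\Gamma_j(t)]\sim(1-\gamma)/U(t)$ by the monotone density theorem. So the sum stays bounded away from 0. If $\gamma=1$, the local estimate in Lemma \ref{ren}(c) bounds the sum below by $c\,[\mu(t/2)-\mu(t_\eps)-l]/\mu(t)$, which tends to $c\eps$.
\end{proof*}

\begin{lemma}\label{RVupper}
Assume \eqref{RV}.

{\rm(a)} If $G$ is bounded, then $\lim_{\theta\to0}\limsup_{t\to\infty}\E[1\wedge Z_t(\theta)]=0$. If $G(t)\to0$, then $Z_t\to0$ in probability.

{\rm(b)} If \eqref{RVpsi} holds and $d\beta\le\alpha_*$, then $\E[Z_t;\,A_t\ge t_\eps]\le C_\eps(G_\eps(t)+1)$ for all large $t$.
\end{lemma}

\begin{proof*}
(a) Fix $\delta\in(0,1)$. Put $s_t=\delta t$ if $\gamma<1$, and $s_t=0$ if $\gamma=1$. For $\lambda>0$ let $Q(s)=\chi(\lambda U(s))$. Then, for large $t$ and uniformly in $\lambda$,
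\begin{equation}\label{I}
\int_{[0,t-s_t]}Q(t-r)\,R(\d r)\le C_\delta\,I(\lambda,t),\qquad
I(\lambda,t):=\frac1{\mu(t)}\int_0^tQ(s)\,\d s .
\end{equation}
Indeed, for $\gamma<1$ the left side is at most $CU(t)Q(\delta t)$. For $\gamma=1$ we use \eqref{conv} and $Q(0)\le CQ(1)$.

Fix a small $\eta>0$. For $x\ge1$, Potter's bounds give $U(xs)\le Cx^{\gamma+\eta}U(s)$ for all $s\ge0$, and $U(xs)\ge cx^{\gamma-\eta}U(s)$ for $s\ge1$. Put $x_\lambda=\lambda^{1/(\gamma+\eta)}$ if $\lambda\ge1$, and $x_\lambda=\lambda^{1/(\gamma-\eta)}$ if $\lambda<1$. Then $Q(s)\le Cg(x_\lambda s)$. This is trivial if $x_\lambda s<1$, and otherwise it follows from Potter's bounds and \eqref{doubling}. Hence, for $t\ge1$ and $\eta$ small enough,
$$
I(\lambda,t)\le C\,\frac{U(t)}{U(x_\lambda t)}\,G(x_\lambda t)\le C\max\{\lambda^{-1/2},\lambda^{-1-\kappa}\}\,G(x_\lambda t).
$$
Combine this with Lemma \ref{upper}, \eqref{Phi} and \eqref{I}. With $\lambda(k)=\theta^{-\kappa}2^{-(1-\kappa)k}$ we obtain
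$$
\E[Z_t(\theta);\,A_t\ge s_t]\le C_\delta\,\theta^{\kappa/2}\sum_{k\ge0}(k+1)^4\,2^{-\kappa^2k}\,G(x_{\lambda(k)}t).
$$
By Lemma \ref{ren}(b), $\limsup_t\p\{A_t<s_t\}$ tends to 0 with $\delta$. Both claims follow, the second by dominated convergence.

(b) Now $\chi$ is comparable to a regularly varying function with index $-d\beta/\alpha_*\ge-1$. So $\chi(\lambda y)\le C\lambda^{-1-\kappa}\chi(y)$ for $\lambda\le1\le y$, and \eqref{Phi} gives $\Phi_1(y)\le C\chi(y)$. By Lemma \ref{upper}, it remains to bound $\int_{[0,t-t_\eps]}g(t-r)R(\d r)$. For $\gamma<1$ this is at most $CU(t)g(t_\eps)\le C_\eps G_\eps(t)$. For $\gamma=1$ use \eqref{conv}.
\end{proof*}

\section{Extinction and persistence results}\label{results}

\subsection{Arbitrary lifetimes}

Our main result needs only the standing assumptions. Recall the definition \eqref{Z} of $Z_t(\theta)$.

\begin{theorem}\label{general}
Let $t\to\infty$ through any unbounded set of times.

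{\rm(a)} The system suffers local extinction if and only if $Z_t\to\infty$ in probability.

{\rm(b)} It is persistent if and only if $\lim_{\theta\to0}\limsup_t\E[1\wedge Z_t(\theta)]=0$.

{\rm(c)} It is asymptotically Poisson if and only if $Z_t\to0$ in probability.
\end{theorem}

\begin{proof*}
For bounded $B$ we have $N_t(B\times\K)\le C_B\zeta_t$. The particles outside $B$ contribute to $\zeta_t$ an amount with mean $\int_{B^c}h$, for every $t$. So local extinction is equivalent to $\zeta_t\to0$ in probability, and persistence is equivalent to the asymptotic uniform integrability of $\zeta_t$. For $\theta,\eps\in(0,1]$, Lemma \ref{key} gives
\begin{equation}\label{sandwich}
\E\e^{-CZ_t(\theta)}\le\E\,\Pi_t(\theta\varphi_0)\le C\eps+\E\e^{-cZ_t(\eps\theta)}.
\end{equation}

(a) By \eqref{laplace}, $\zeta_t\to0$ if and only if $\E\,\Pi_t(\varphi_0)\to0$. Now use \eqref{sandwich} with $\theta=1$, together with $Z_t(\eps)\ge\eps Z_t$.

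(b) Since $\E\zeta_t=1$, formula \eqref{laplace} gives, uniformly in $t$,
$$
1-\E\,\Pi_t(\theta\varphi_0)=\theta^{-1}\E\big[\e^{-\theta\zeta_t}-1+\theta\zeta_t\big]+O(\theta).
$$
The first term on the right is comparable to $\E[\zeta_t\min\{1,\theta\zeta_t\}]$. So persistence is equivalent to $\lim_{\theta\to0}\liminf_t\E\,\Pi_t(\theta\varphi_0)=1$. By the left inequality in \eqref{sandwich}, the condition in (b) is sufficient. Conversely, under persistence the right inequality gives
$$
\lim_{\theta\to0}\limsup_t\E\big[1-\e^{-cZ_t(\eps\theta)}\big]\le C\eps .
$$
The left side does not depend on $\eps$, so it vanishes.

(c) Suppose that $Z_t\to0$. A continuous $\varphi\ge0$ with compact support is at most $\theta\varphi_0$ for some $\theta\ge1$. Since $Z_t(\theta)\le\theta Z_t$, Lemma \ref{key}(a) gives $\Pi_t(\varphi)\to1$ in probability. By \eqref{laplace}, the system is asymptotically Poisson.

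Conversely, the defining relation extends to $\varphi_0$ by truncation. Then \eqref{laplace} shows that $\Pi_t(\varphi_0)\to1$ in probability. So the event $\Omega$ of Lemma \ref{key}(b), with $\theta=1$, satisfies $\limsup_t\p(\Omega)\le C\eps$. Outside $\Omega$ we have $c\eps Z_t\le-\log\Pi_t(\varphi_0)$. As $\eps$ is arbitrary, $Z_t\to0$ in probability.
\end{proof*}

Away from the borderline, one deterministic function settles the question, still without any regularity.

\begin{theorem}\label{simple}
{\rm(a)} If $V(r)\psi(r^{-d})\to\infty$ as $r\to\infty$, then the system suffers local extinction.

{\rm(b)} If $V(r)\psi(r^{-d})=O(r^{-\eta})$ for some $\eta>0$, then the system is persistent. If in addition some lifetime has infinite mean, it is asymptotically Poisson.
\end{theorem}

\begin{proof*}
(a) Fix $\Lambda$ and put $r=b(\Lambda U(t))$. For large $t$,
$$
S_t(\Lambda)\ge\psi(r^{-d})\min_jD_j(t)=V(r)\psi(r^{-d})\,\frac{\min_jD_j(t)}{\Lambda U(t)}.
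$$
By Lemma \ref{wald}, this tends to infinity in probability. By Lemma \ref{lower}, so does $Z_t$. Apply Theorem \ref{general}(a).

(b) For $x\le1\le r$, the hypothesis at the radius $rx^{-1/d}$ gives $\psi(xr^{-d})\le Cx^{\eta/d}r^{-\eta}/V(r)$. We have $V(b(y))\ge y$. Also $b(y)\ge c\sqrt y$, because $V(r)\le Cr^2$ for $r\ge1$. With $\eta'=\eta/(2d)$, it follows that
$$
\psi(xb(y)^{-d})\le Cx^{2\eta'}y^{-1-\eta'}\quad\text{for all }y>0 .
$$
Hence $\Phi_\theta(y)\le C\theta^{2\eta'}y^{-1-\eta'}$ for $\theta\le1$, and Lemma \ref{upper} gives
$$
\E Z_t(\theta)\le C\theta^{2\eta'}\sum_{l\ge0}2^{-l(1+\eta')}\,R\big(\{r\le t:U(t-r)\le2^{l+1}\}\big).
$$
By \eqref{Rbound}, the last factor is at most $C2^l$. If some mean is infinite, it tends to 0 for each $l$, by Lemma \ref{ren}(a). Apply parts (b) and (c) of Theorem \ref{general}.
\end{proof*}

\subsection{An integral test}

Recall the functions $G$ and $G_\eps$ from \eqref{G}.

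\begin{theorem}\label{test}
Assume \eqref{RV}. The offspring laws are arbitrary unless stated otherwise.

{\rm(a)} The system is persistent if and only if $G$ is bounded. If $G$ is unbounded, local extinction occurs along some sequence of times.

{\rm(b)} If $G_\eps(t)\to\infty$ for every $\eps\in(0,1)$, then the system suffers local extinction. Under \eqref{RVpsi} this condition is also necessary.

{\rm(c)} If some lifetime has infinite mean, the system is asymptotically Poisson if and only if $G(t)\to0$.

{\rm(d)} If all lifetimes have finite mean, the system suffers local extinction when
$$
\int_1^\infty\psi(t^{-d/\alpha})\,\d t=\infty,
$$
and it is persistent otherwise.
\end{theorem}

\begin{proof*}
Suppose that $G_\eps(t)\to\infty$ for every $\eps$, along some sequence of times. Along this sequence $S_t(1)\to\infty$ in probability, by Lemma \ref{RVlower}(a). Then $Z_t\to\infty$ by \eqref{doubling} and Lemma \ref{lower}, and Theorem \ref{general} gives local extinction along the sequence. This proves the first part of (b). The sufficiency in (a) and (c) follows from Lemma \ref{RVupper}(a) and Theorem \ref{general}.

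Put $t^{(0)}=t$ and $t^{(l+1)}=(t^{(l)})_\eps$. Splitting the integral in \eqref{G} at these points gives
\begin{equation}\label{geom}
G(t)=\sum_{l\ge0}(1-\eps)^l\,G_\eps(t^{(l)}).
\end{equation}
So if $G$ is unbounded, every $G_\eps$ is unbounded. Choose $t_k\ge k$ with $G_{1/k}(t_k)\ge k$. Since $G_\eps$ increases with $\eps$, we get $G_\eps(t_k)\to\infty$ for every $\eps$. Thus local extinction occurs along $(t_k)$. This excludes persistence, because $\E\zeta_t=1$, and (a) is proved.

In case (c) we have $\mu(t)\to\infty$, so each $t^{(l)}$ tends to infinity with $t$. If $G(t)\not\to0$, then \eqref{geom} shows that $G_\eps(t)\not\to0$ for every $\eps$. For small $\eps$, Lemma \ref{RVlower}(a) then gives $z>0$ such that $\p\{S_t(1)\ge z\}\ge3/4$ along a sequence. By \eqref{doubling} and Lemma \ref{lower}, $Z_t$ does not tend to 0 in probability. This proves (c).

In case (d), $\mu(t)$ and $t_\eps$ stay bounded, $V(r)\asymp r^\alpha$, and $g(t)\asymp\psi(t^{-d/\alpha})$ for $t\ge1$. So every $G_\eps$ tends to infinity if the integral diverges, and $G$ is bounded if it converges. This proves (d), and also the necessity in (b) when all means are finite.

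Finally, assume \eqref{RVpsi}, let some mean be infinite, and let $G_\eps$ be bounded along a sequence $t\to\infty$. We may take $\eps<1/2$. If $d\beta>\alpha_*$, the system is persistent by Theorem \ref{simple}(b). Otherwise, along the sequence, $\p\{A_t\ge t_\eps\}$ stays bounded away from 0 by Lemma \ref{RVlower}(b), and $\E[Z_t;A_t\ge t_\eps]$ stays bounded by Lemma \ref{RVupper}(b). So $Z_t$ does not tend to infinity in probability. In either case local extinction fails.
\end{proof*}

\subsection{The critical dimension}

\begin{theorem}\label{dimension}
Assume that $\mu_i(t)=t^{1-\gamma_i+o(1)}$ as $t\to\infty$, with $\gamma_i\in[0,1]$, and that $\psi(x)=x^{\beta+o(1)}$ as $x\to0$, with $\beta\in(0,1]$. Put $d_c=\min_i\alpha_i\gamma_i/\beta$.

{\rm(a)} For $d<d_c$ the system suffers local extinction. For $d>d_c$ it is persistent, and it is asymptotically Poisson if some lifetime has infinite mean.

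{\rm(b)} Let $d=d_c$ and $\psi(x)\asymp x^\beta$. Assume that each type either has finite mean, or satisfies $1-\Gamma_i(t)\sim c_it^{-\gamma_i}$ with $c_i,\gamma_i>0$. If all $\gamma_i$ equal 1 and every type with $\alpha_i=\alpha$ has finite mean, then the system suffers local extinction. In all other cases it is persistent.
\end{theorem}

\begin{proof*}
(a) We have $V(r)\psi(r^{-d})=r^{\beta(d_c-d)+o(1)}$, so Theorem \ref{simple} applies.

(b) Put $\omega=1$ if the minimum $\alpha_*$ is attained by a type with $\gamma_i=1$ and infinite mean, and $\omega=0$ otherwise. Then $V(r)\asymp r^{\alpha_*}(\log r)^{-\omega}$. Since $d\beta=\alpha_*$, this gives $\chi(y)\asymp y^{-1}(\log y)^{-\omega}$. We apply Theorem \ref{test} in three cases.

If $\gamma<1$, then $\mu(t)\asymp t^{1-\gamma}$ and $g(t)\asymp t^{-\gamma}(\log t)^{-\omega}$. So $G(t)\asymp(\log t)^{-\omega}$, and the system is persistent.

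If all means are finite, the integral in Theorem \ref{test}(d) diverges, and the system dies out locally.

In the remaining case $\gamma=1$ and $\mu(t)\sim c\log t$. Then $g(t)\asymp t^{-1}(\log t)^{1-\omega}$ and $\log t_\eps\sim(1-\eps)\log t$. For $\omega=1$ we get $G\asymp1$, which gives persistence. For $\omega=0$ we get $G_\eps(t)\ge c_\eps\log t$, which gives local extinction. Since now $\alpha_*=\alpha$, we have $\omega=0$ exactly when every type with $\alpha_i=\alpha$ has finite mean.
\end{proof*}

\noindent\textbf{Remark 1.}
In the setting of \cite{KL,RM}, type 1 has lifetime tail of order $t^{-\gamma}$ and the other types have finite means. Then $d_c=\min\{\alpha_1\gamma,\alpha\}/\beta$, and no further condition on the other lifetimes is needed. If $\alpha_1\gamma>\alpha$, then
$$
d_+=\frac{\alpha}{\beta+1-\alpha/(\alpha_1\gamma)}<d_c=\frac\alpha\beta<\frac{\alpha_1\gamma}\beta .
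$$
For example, take $\alpha_1=2$, $\gamma=0.9$, $\alpha=1$ and $\psi(x)\asymp x^{0.1}$. The results of \cite{KL,RM} leave all dimensions $2\le d\le18$ undecided. By Theorems \ref{test} and \ref{dimension}, the system dies out locally for $d\le9$, is persistent but not asymptotically Poisson for $d=10$, and is asymptotically Poisson for $d\ge11$.

\medskip

\noindent\textbf{Remark 2.}
In the same setting, let $\gamma<1$ and $d=d_c$, and assume \eqref{RVpsi} with a general slowly varying $L$. Then $G(t)$ and every $G_\eps(t)$ are of order $L(t^{-\gamma/\beta})$. By Theorem \ref{test}, the system suffers local extinction if and only if $L(x)\to\infty$ as $x\to0$. It is persistent if and only if $L$ is bounded near 0, and it is asymptotically Poisson if and only if $L(x)\to0$.

\end{document}
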